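\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dalarm}{\textup{\textsf{alarm}}}
\newcommand{\dlead}{\textup{\textsf{lead}}}
\newcommand{\dblank}{\textup{\textsf{blank}}}

\begin{document}

\title[Self-stabilizing leader election with finitely many states]{Self-stabilizing leader election and synchronization of finite-state pulse-coupled automata on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much memory does a node need so that an anonymous network, started from an arbitrary configuration, settles on a single leader? On general graphs this has been an open problem. The best known protocol uses $O(\log\log n)$ bits per node, reads the states of the neighbors, and must be given an estimate of the number $n$ of nodes. We show that in synchronous networks a constant number of bits suffices, with no knowledge of the graph and no communication other than pulses (`beeps'). Namely, one fixed probabilistic finite automaton elects a leader and synchronizes all clocks almost surely, on every finite connected graph and from every initial configuration. Its expected stabilization time is $2^{O(n)}$, and we prove that every fixed beeping automaton needs time $2^{\Omega(n)}$. If two of its probabilities are tuned to the order of $n$, the same automaton stabilizes in expected time $O(n\log n)$. Finally, when positive transition probabilities must be at least $p$, we show that $\Theta(1+\log n/\log(1/p))$ states are necessary and sufficient for polynomial time.
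\end{abstract}

\maketitle

\section{Introduction}

A colony of fireflies, a sheet of cells and a field of cheap sensors work under similar restrictions. Their members have no names and little memory, they exchange featureless pulses, and nobody initializes them. It is natural to ask which kinds of global order such a population can reach. Two basic kinds are \textit{synchronization}, in which all members come to share a clock, and \textit{leader election}, in which exactly one member comes to play a special role. Following Dijkstra \cite{Dij}, a local rule is called \textit{self-stabilizing} if it reaches and then keeps the desired order from every initial configuration.

The memory needed for self-stabilizing leader election on general graphs has remained unknown; see \cite{BGZ} for a recent account of this open problem. The main obstacle is to notice that there is \textit{no} leader. If every node merely points toward the leader, then a corrupted configuration can point around a cycle forever. Storing the distance to the leader prevents this, but the distance does not fit in bounded memory. Timeouts do not help either, since a legitimate leader may be arbitrarily far away and must never be challenged.

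Randomness is necessary in anonymous networks \cite{Ang}. Itkis and Levin \cite{IL} gave a randomized protocol, valid even asynchronously, with a constant number of bits \textit{per edge}, so that the memory of a node grows with its degree. Chen and Chen obtained population protocols with a bounded number of states on rings \cite{CC19} and on regular graphs of fixed degree \cite{CC20}. Emek and Keren \cite{EK} use $O(D)$ states, given a bound $D$ on the diameter. Vacus and Ziccardi \cite{VZ} elect a leader on any graph with six states and beeps only, but their protocol is not self-stabilizing. The first sublogarithmic bound for all graphs, and the best one that we know of, is due to Blin, Gay and Ziccardi \cite{BGZ}. In their synchronous protocol a node sees the set of states of its neighbors and knows an upper estimate of $\log n$. It uses $O(\log\log n)$ bits, and stabilizes in $O(n^{3}\log n)$ rounds with high probability when the estimate is $\log n+O(1)$. Unbounded lower bounds are known for silent protocols \cite{DGS}, for deterministic protocols with identifiers \cite{BFL}, and under unfair schedulers \cite{BGJ}. None of them covers general randomized synchronous protocols.

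For synchronization by beeps, Feldmann, Khazraei and Scheideler \cite{FKS} showed that deterministic self-stabilizing protocols need $\Omega(n)$ states, and gave a protocol with $O(\log n)$ bits for any fixed period. Lyu's firefly cellular automata have a fixed number of states. They synchronize paths and certain trees \cite{Lyu15,Lyu16}, and after a random perturbation they synchronize every connected graph almost surely \cite{Lyu15}. A randomized algorithm with polynomial expected time and $O(\log\Delta)$ bits, where $\Delta$ is the maximum degree, is given in \cite{Lyu18}.

In this paper we show that constant memory suffices for leader election on all graphs. For both tasks we also determine what a beeping protocol needs in order to stabilize in polynomial time.

\subsection{Beeping automata}

We use the beeping model of Cornejo and Kuhn \cite{CK}, in the finite-state form of \cite{GN,VZ}. A \textit{protocol} consists of a finite set $Q$ of states, a set $B\subseteq Q$ of beeping states, and two stochastic matrices $P_{0},P_{1}$ on $Q$. On a graph $G=(V,E)$ it defines a Markov chain of configurations $X_{t}:V\to Q$. A node $v$ \textit{beeps} at time $t$ if $X_{t}(v)\in B$. Independently for all $v$, the state $X_{t+1}(v)$ has law
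\[
\begin{cases}
P_{1}(X_{t}(v),\cdot) & \text{if some neighbor of $v$ beeps at time $t$},\\
P_{0}(X_{t}(v),\cdot) & \text{otherwise}.
\end{cases}
\]
The rows of $P_{0}$ and $P_{1}$ indexed by $B$ must coincide, so a node hears nothing while it beeps. The \textit{precision} of the protocol is the smallest positive entry of the two matrices. Every such protocol is also a protocol in the synchronous model of \cite{BGZ}.

Fix a period $\kappa\ge 2$. Some states are designated as \textit{leader states}, and every state has a \textit{clock value} in $\Z/\kappa\Z$. Let $T^{\mathrm{lead}}$ be the first time from which one fixed node is forever the only node in a leader state. Let $T^{\mathrm{sync}}$ be the first time from which all clock values forever agree and increase by one at each step. Put
\[
\tau^{\mathrm{lead}}_{G}:=\max_{X_{0}}\EE\, T^{\mathrm{lead}},\qquad
\tau^{\mathrm{sync}}_{G}:=\max_{X_{0}}\EE\, T^{\mathrm{sync}},\qquad
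\tau_{G}:=\max\{\tau^{\mathrm{lead}}_{G},\tau^{\mathrm{sync}}_{G}\}.
\]
If $\tau_{G}<\infty$, then both tasks are solved on $G$ almost surely from every initial configuration.

\subsection{Statement of main results}

Throughout, graphs are finite, simple and connected, $n=|V|$, and $C$ denotes constants that depend only on $\kappa$.

\begin{theorem}[One automaton for all graphs]\label{thm:uniform}
There is a protocol with $O(\kappa)$ states, using three fair random bits per node and step, such that $\tau_{G}\le C^{n}$ for every graph $G$.
\end{theorem}

Thus the space complexity of randomized self-stabilizing leader election in synchronous anonymous networks is $\Theta(1)$ bits per node, and no knowledge of the size, diameter or degrees is needed. For $\kappa=2$ a state of our protocol fits in $54$ bits. A bound on $n$ can be used to gain speed without adding any state, and a wrong bound does not affect correctness.

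\begin{theorem}[Fast stabilization with the same states]\label{thm:fast}
For each $N\ge 2$, two probabilities in the protocol of Theorem \ref{thm:uniform} can be changed so that $\tau_{G}<\infty$ for every graph $G$, and
\[
\tau_{G}\le C\,\frac{N^{2}\log N}{n}\qquad\text{whenever } n\le N.
\]
In particular, $\tau_{G}=O(n\log n)$ if $n\le N=O(n)$.
\end{theorem}

The exponential time in Theorem \ref{thm:uniform} and the small probabilities in Theorem \ref{thm:fast} cannot both be avoided.

\begin{theorem}[Lower bound]\label{thm:lower}
Consider any protocol with $s$ states and precision at least $p$. For every $n\ge 4$, one of the graphs $G\in\{K_{n},K_{2,n-2}\}$ satisfies
\[
\min\{\tau^{\mathrm{lead}}_{G},\tau^{\mathrm{sync}}_{G}\}\ \ge\ \frac{1}{16n}\exp\left(\frac{(n-2)\,p^{s-1}}{s}\right)-1 .
\]
\end{theorem}

So for either task, the best worst-case time of a fixed beeping automaton is $2^{\Theta(n)}$. We also obtain the full trade-off between memory and precision.

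\begin{corollary}[State complexity of polynomial time]\label{cor:tradeoff}
Fix a constant $K$ that is sufficiently large in terms of $\kappa$. For $N\ge 2$ and $0<p\le 1/4$, the least number of states of a protocol with precision at least $p$ that has $\tau_{G}\le N^{K}$ on all graphs with at most $N$ nodes is
\[
\Theta\left(1+\frac{\log N}{\log (1/p)}\right).
\]
The same holds with $\tau^{\mathrm{lead}}_{G}$ or $\tau^{\mathrm{sync}}_{G}$ in place of $\tau_{G}$.
\end{corollary}

For $p=1/4$, the upper bound uses the same resources as \cite{BGZ}, namely $O(\log\log N)$ bits and two fair bits per step, but needs only beeps. The lower bound shows that this memory is then optimal. Theorem \ref{thm:lower} is specific to beeping. We do not decide whether a fixed automaton that reads the states of its neighbors can stabilize in polynomial time on all graphs.

Our approach resembles Lyu's analysis of the $6$-color firefly cellular automaton on trees \cite{Lyu16}. There, a local dynamic is called \textit{open} if it cannot continue without pulses from a parent. The blinking sequence of a node constrains that of its parent, and a self-similar class of open dynamics is shown to pass from children to parents. Since the root has no parent, a purely local condition, that every node keeps blinking, forces global synchrony. In our protocol, every non-leader is given an open dynamic, chosen so that the constraints passed from child to parent are self-similar and cannot close up around a cycle of any length. The chain of parents must then end, and its end is a leader. The outcome is again a local-to-global principle (Lemma \ref{lem:localglobal}). We borrow the firefly rule that a node reacts to a blink during the half-cycle after its own.

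Several other ingredients have precedents. Non-periodicity was used to expose a missing leader in \cite{IL,CC19}, by writing a Thue-type word along the nodes. That word has to be inspected by a separate procedure, which relies on telling neighbors apart or on the shape of the graph. We instead use a pattern in space and time that is produced and checked by a single one-way rule, so all nodes at the same distance from the leader can act identically. The pattern has the dyadic structure of Robinson's aperiodic tilings \cite{Rob}. Making such tilings deterministic by diagonal signals is an idea of Kari \cite{Kari}, and Richard \cite{Ric} used deterministic aperiodic tilings to synchronize rings of prime length. Resetting by a long beep appears in \cite{FKS}, and the case distinction in the proof of Theorem \ref{thm:lower} is a probabilistic version of the one given there. Cleaning faster than growth, and producing rare events with a counter, both appear in \cite{BGZ}. Trading states against precision was studied on complete graphs by Gilbert and Newport \cite{GN}. Our proofs are self-contained.

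\subsection{Organization}

Section \ref{sec:prelim} defines the protocol and establishes its elementary properties. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. In Section \ref{sec:conditional} we prove the remaining results, assuming two combinatorial statements (Lemmas \ref{lem:rigid} and \ref{lem:nocycle}). These are proved in Sections \ref{sec:rigid} and \ref{sec:nocycle}.

\subsection{Notations}

All intervals are intervals of integers. We write $d(u,v)$ for the graph distance and $\nu(x)$ for the exponent of $2$ in an integer $x$, with $\nu(0)=\infty$. In $\Z^{2}$, \textit{column} $x$ is the line with first coordinate $x$, and \textit{row} $y$ is the line with second coordinate $y$.

\section{The protocol and preliminary lemmas}\label{sec:prelim}

\subsection{Alternating arrays}

We use three \textit{letters} $+,0,-$. To each of four directions we attach a pair of letters:
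\[
\begin{array}{llll}
e_{1}=(1,0), & e_{2}=(0,1), & e_{3}=(1,1), & e_{4}=(1,-1),\\
A_{1}=\{0,+\},\quad & A_{2}=\{0,-\},\quad & A_{3}=\{+,-\},\quad & A_{4}=\{+,-\}.
\end{array}
\]
An array of letters, indexed by the lattice points of a convex region, is \textit{alternating} if the following holds for each $i$ and each line of direction $e_{i}$: after the entries outside $A_{i}$ are deleted, no two consecutive entries of the line are equal. Our basic example is
\[
c^{*}(0,y):=+,\qquad c^{*}(x,y):=\operatorname{sign}\big(\nu(x)-\nu(y)\big)\qquad (x\ge 1,\ y\in\Z).
\]
For $x\ge1$, column $x$ of $c^{*}$ has period $2^{\nu(x)+1}$, and any $x$ consecutive entries of it include one that is not $+$.

\begin{lemma}\label{lem:canonical}
The array $c^{*}$ is alternating.
\end{lemma}

\begin{proof}
In a row $y\ne 0$, the entries from $A_{1}$ occur where $x$ is a multiple of $2^{\nu(y)}$, with $+$ at even multiples and $0$ at odd ones. In a column $x\ge 1$, the entries from $A_{2}$ occur where $y$ is a multiple of $2^{\nu(x)}$, with $-$ at even multiples and $0$ at odd ones. On a line $y=m\pm x$ with $m\ne 0$, the nonzero entries occur where $x$ is a multiple of $2^{\nu(m)}$, with $+$ at even multiples and $-$ at odd ones. Each of the four lines through the origin has at most one entry from its pair.
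\end{proof}

\subsection{The protocol}

A \textit{tile} is an element of $A_{1}\times A_{2}\times A_{3}\times A_{4}$. A \textit{message} consists of a flag (\textit{leader} or \textit{follower}), a \textit{label} $a\in\Z/3\Z$, a \textit{bit}, and three tiles $\sigma^{0},\sigma^{1},\sigma^{2}$, which are the current tile and the two previous ones. Number the messages $1,\dots,M$, where $M=12\cdot 16^{3}$. Let $F$ be the least multiple of $2\kappa$ with $F\ge 4M+10$.

The protocol has parameters $\alpha,\beta>0$ with $\alpha+\beta\le 1/2$, and an integer $k\ge 1$. Each node tosses a fair coin at every step. It also runs an autonomous \textit{lottery}, independent of these coins and of the other nodes, which makes a \textit{draw} at every step. In the main case $k=1$, the draws are independent and equal $\dalarm$ with probability $\alpha$, $\dlead$ with probability $\beta$, and $\dblank$ otherwise. This needs no memory. The case $k>1$ is used only for Corollary \ref{cor:tradeoff}. There the lottery is a finite automaton whose draws are $\dblank$ except at every $k$th step. From time $k$ on, the draws at these steps are independent and have the law above, whatever the initial state.

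A node is \textit{idle}, \textit{in alarm}, or \textit{active}. In the first two modes we call it \textit{inactive}. It is \textit{born} at time $t$ if it is inactive at time $t-1$ and active at time $t$.

\smallskip
\noindent\textbf{Alarm.} A node that begins an alarm at time $t$ beeps at times $t,\dots,t+F-1$ and is idle at time $t+F$.

\smallskip
\noindent\textbf{Idle.} An idle node is silent. If it draws $\dalarm$ at time $t$, it begins an alarm at time $t+1$. If it draws $\dlead$, it is born as a leader at time $t+1$. If it draws $\dblank$, it is born as a follower at time $t+1$ provided that it was idle at times $t-2,t-1,t$ and heard silence, a beep, and silence at these times. Otherwise it stays idle. Nodes that are not idle ignore their draws.

\smallskip
\noindent\textbf{Active.} An active node has a message, an \textit{age} in $\{0,1,2\}$, and a \textit{position} that cycles through $0,\dots,F-1$, one step at a time. One such cycle is a \textit{frame}. At birth the position, age, label and bit are $0$, and all three tiles equal $(+,-,+,+)$ for a leader and $(+,-,-,-)$ for a follower. The node beeps exactly at the following positions:
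\begin{itemize}
\item $0$ and $1$ (the \textit{blink});
\item $F/2+2i$ and $F/2+2i+1$, where $i$ is the number of its message;
\item $F-2$, if its age is $1$ (the \textit{invitation}).
\end{itemize}
Positions $F-3$ and $F-1$ are always silent. Positions $2,\dots,F/2+1$ form the \textit{guard}. A node that hears a beep in its guard begins an alarm at the next step. A node \textit{receives} message $i$ in a frame if it hears a beep at position $F/2+2i$. At the end of each frame, a node with label $a$ performs three tests.
\begin{description}
\item[(T1)] It received no message with label $a$.
\item[(T2)] The number of received messages with label $a+2$ is zero if it is a leader, and one if it is a follower. In the latter case we call this message the \textit{input}.
\item[(T3)] If it is a follower with current tile $\sigma^{0}$, and the input has tiles $\pi^{0},\pi^{1},\pi^{2}$, then some letter $c$ differs from all four entries of
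\[
z=(z_{1},z_{2},z_{3},z_{4}):=(\pi^{1}_{1},\ \sigma^{0}_{2},\ \pi^{2}_{3},\ \pi^{0}_{4}).
\]
\end{description}
Such a letter is unique, because $z_{1},z_{2},z_{3}$ cannot all be equal. If a test fails, the node begins an alarm at the next step. Otherwise it starts a new frame: it forgets what it received, adds one to its label, adds one to its age unless the age is $2$, and moves $\sigma^{0},\sigma^{1}$ to $\sigma^{1},\sigma^{2}$. Its new current tile and bit are as follows.
\begin{itemize}
\item A follower takes the bit of the input. Its tile is obtained from $z$ by replacing $z_{i}$ with $c$ for each $i$ such that $c\in A_{i}$. We call $c$ its \textit{letter} in the new frame.
\item A leader takes its current fair coin as its bit. Its tile is $(+,-,+,+)$ and its letter is $+$.
\end{itemize}

The leader states are the active states with the leader flag. The clock value is the position modulo $\kappa$ for an active node, and $0$ otherwise. To perform the tests it is enough to store one received message and an error flag. Hence for $k=1$ there are $O(\kappa)$ states, and fewer than $2^{54}$ when $\kappa=2$.

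Test (T3) has a simple meaning. Suppose that nodes $v_{x}$ share the same consecutively numbered frames, and that the input of $v_{x}$ is the message of $v_{x-1}$. Place the current tile and the letter of $v_{x}$ in frame $f$ at the point $(x,f-2x)$. When the tile at $\zeta=(x,y)$ is computed, the tiles $\pi^{0},\pi^{1},\pi^{2}$ are those at $(x-1,y+1)$, $(x-1,y)$, $(x-1,y-1)$. Therefore
\begin{equation}\label{eq:transport}
\text{the entry $z_{i}$ used at $\zeta$ is the $i$th entry of the tile at $\zeta-e_{i}$.}
\end{equation}
So the $i$th entry of a tile carries the most recent letter from $A_{i}$ along the direction $e_{i}$, and a follower picks the only letter that continues all four alternations.

A configuration is \textit{stable} if, starting from it, almost surely all nodes are active forever, have equal positions, and include exactly one leader. Flags do not change while a node is active, so both tasks are solved from a stable configuration on. We will use the following consequence of the Markov property:
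\begin{equation}\label{eq:restart}
\text{if $\PP(X_{T}\text{ is stable})\ge\rho$ for every $X_{0}$, then $\tau_{G}\le T/\rho$.}
\end{equation}

\subsection{Alarms travel faster than invitations}

\begin{lemma}\label{lem:speed}
The following hold on every trajectory.
\begin{description}
\item[(i)] If a node begins an alarm at time $t$, then each of its neighbors is inactive at some time in $[t,t+F-1]$.
\item[(ii)] If a node is born as a follower at time $t\ge 3F$, then one of its neighbors is born at time $t-2F$ and is active throughout $[t-2F,t-1]$.
\end{description}
\end{lemma}

\begin{proof}
A neighbor that is active throughout $[t,t+F/2]$ visits its guard in this interval and hears the alarm. This shows (i).

For (ii), some neighbor $u$ beeps at time $t-2$ and is silent at times $t-3$ and $t-1$. Alarms, blinks and messages consist of at least two consecutive beeps and are never interrupted. So this beep is an invitation: $u$ has age $1$ and position $F-2$ at time $t-2$. Hence $u$ is still active at time $t-1$, and tracing its state backward shows that it has been active since its birth at time $t-2F$.
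\end{proof}

In particular, a wave of births cannot chase a wave of alarms around the graph forever.

\begin{lemma}[Births die out]\label{lem:births}
Let $t_{0}\ge 3F$. If no node draws $\dlead$ during $[t_{0},T)$, then no node is born during $(t_{0}+6Fn,T]$.
\end{lemma}

\begin{proof}
Call a maximal interval of activity of a node a \textit{life}. All births in $(t_{0},T]$ are births of followers. If one occurs after time $t_{0}+6Fn$, then Lemma \ref{lem:speed} (ii) yields lives $I_{0},\dots,I_{3n}$ such that $I_{j}$ and $I_{j+1}$ belong to adjacent nodes, $I_{j+1}$ starts exactly $2F$ steps after $I_{j}$ starts, and $|I_{j}|\ge 2F$ for $j<3n$. A finite life is followed at once by an alarm. So by Lemma \ref{lem:speed} (i), $I_{j+1}$ ends at most $F$ steps after $I_{j}$ ends, and $|I_{j+1}|\le |I_{j}|-F$. Two of $I_{0},\dots,I_{n}$ belong to the same node. The earlier one, say $I_{j}$, has length at most $2Fn$. Then $|I_{j+2n}|\le 0$, a contradiction.
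\end{proof}

\subsection{Growth from a single leader}

\begin{lemma}[Growth lemma]\label{lem:growth}
Fix a node $r$ and a time $b\ge 11F$, and put $b_{v}:=b+2F\,d(r,v)$. Suppose that for every node $v$,
\begin{description}
\item[(a)] $v$ is inactive throughout $[b_{v}-8F,b_{v}-5F]$; and
\item[(b)] all draws of $v$ in $[b_{v}-5F,b_{v})$ are $\dblank$, except that $r$ draws $\dlead$ at time $b-1$.
\end{description}
Then $X_{b+2Fn}$ is stable.
\end{lemma}

\begin{proof}
We first show that no node $v$ is born in $(b_{v}-5F,b_{v})$. Otherwise take the earliest such birth, of $v$ at time $t$. By (b) it is the birth of a follower. So some neighbor $w$ is born at time $t-2F$ and stays active through time $t-1\ge b_{v}-5F\ge b_{w}-7F$. By (a) for $w$, we get $t-2F>b_{w}-5F$. By the minimality of $t$, this forces $t-2F\ge b_{w}\ge b_{v}-2F$, contrary to $t<b_{v}$.

It follows from this and (b) that $v$ begins no alarm in $(b_{v}-5F,b_{v}]$. Hence $v$ is idle throughout $[b_{v}-4F,b_{v})$. In particular, $r$ is born as a leader at time $b$.

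Number the frames of $r$ from $0$. We show by induction on time that every $v\ne r$ is born as a follower at time $b_{v}$, that no node $v$ begins an alarm after time $b_{v}$, that nodes at the same distance $x$ from $r$ have the same message, and that their letter in frame $y+2x$ is $c^{*}(x,y)$ for $y\ge 1$.

As long as this holds, at times $t\ge b_{v}-2F$ each neighbor of $v$ is either idle or active with the same position as $r$. So $v$ hears nothing in its guard. Also, if $v\ne r$, then $v$ hears silence at times $b_{v}-3$ and $b_{v}-1$, and at time $b_{v}-2$ it hears the invitation of its neighbors closer to $r$. Thus $v$ is born at time $b_{v}$. If $v$ is at distance $x$ and has label $a$, then its active neighbors at distances $x-1$, $x$, $x+1$ have labels $a+2$, $a$, $a+1$, respectively. Those at distance $x$ have the same message as $v$, which $v$ does not receive. Hence (T1) and (T2) hold.

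For (T3), use \eqref{eq:transport} on the quadrant $x,y\ge 0$. The only entries read from column $0$ are entries $1,3,4$ of the leader's tile, and they equal $+=c^{*}(0,y)$. The only entries read from the rest of row $0$ are entries $2,3$ of a newborn follower's tile, and they equal $-=c^{*}(x,0)$. So at a point with $x,y\ge 1$, the entry $z_{i}$ is the last preceding letter of $c^{*}$ from $A_{i}$ in direction $e_{i}$. By Lemma \ref{lem:canonical}, $c^{*}(x,y)$ differs from all four entries. Thus (T3) holds and selects this letter.

This completes the induction. It is valid for all values of the coins and of the later draws, so $X_{b+2Fn}$ is stable.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The idea is to trap every node in permanent noise or permanent silence, so that the nodes evolve independently.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
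Put $\mu:=p^{s-1}/s$ and $\varepsilon:=ne^{-(n-2)\mu}$. Call a closed irreducible class of $P_{0}$ or $P_{1}$ \textit{loud} if it meets $B$, and \textit{quiet} otherwise. In a loud class, the chain visits $B$ within $s-1$ steps with probability at least $p^{s-1}$, from any starting state. By a union bound, the stationary law of the class gives $B$ mass at least $\mu$.

We choose $G$ and a process $Z_{t}:V\to Q$ whose coordinates are independent stationary Markov chains.
\begin{description}
\item[Case 1] $P_{1}$ has a loud class. Take $G=K_{n}$, and let every node run $P_{1}$ in this class.
\item[Case 2] $P_{0}$ has a quiet class. Take $G=K_{n}$, and let every node run $P_{0}$ in this class.
\item[Case 3] Neither holds. Take $G=K_{2,n-2}$. Let the two nodes of the first part run $P_{1}$ in one quiet class, and let the other $n-2$ nodes run $P_{0}$ in one loud class.
\end{description}
Call a time $t$ \textit{good} if, in $Z_{t}$, the nodes with a beeping neighbor are exactly those that run $P_{1}$. A given time fails to be good with probability at most $n(1-\mu)^{n-1}$, $0$ and $(1-\mu)^{n-2}$ in the three cases, hence at most $\varepsilon$. We can couple the protocol with $Z$ so that $X_{0}=Z_{0}$ and the two agree through time $t+1$ whenever the times $0,\dots,t$ are good.

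In each case $V$ splits into two groups, of sizes $2$ and $n-2$, within which the chains have the same law. A binomial variable with at least two trials equals $1$ with probability at most $1/2$. So the probabilities $\rho,\rho'$ that the respective groups contain exactly one leader in $Z_{t}$ are at most $1/2$. Hence $Z_{t}$ has exactly one leader with probability at most $\rho(1-\rho')+\rho'(1-\rho)\le 1/2$.

Next, let $q_{a}$ be the probability that a given node of the first group has clock value $a$ in $Z_{t}$ and $a+1$ in $Z_{t+1}$. By stationarity, both of these distinct values have probability at least $q_{a}$ at time $t$, so $q_{a}\le 1/2$. Thus the two clocks in this group agree and both advance with probability $\sum_{a}q_{a}^{2}\le 1/2$.

Therefore, for $T\in\{T^{\mathrm{lead}},T^{\mathrm{sync}}\}$, we have $\PP(T>t)\ge 1/2-(t+1)\varepsilon$. Summing over the $t\ge0$ with $t+1\le 1/(4\varepsilon)$ gives $\EE\, T\ge \frac14\lfloor 1/(4\varepsilon)\rfloor\ge 1/(16\varepsilon)-1$. The maximum over $X_{0}$ is at least this average.
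\end{proof}

\section{Conditional proofs of Theorems \ref{thm:uniform} and \ref{thm:fast} and Corollary \ref{cor:tradeoff}}\label{sec:conditional}

It remains to exclude that a corrupted configuration passes all tests for a long time. The following local-to-global principle does so. Put $R:=305Fn$.

\begin{lemma}[Local persistence implies global stability]\label{lem:localglobal}
Fix a time $t$, and condition on $X_{t}$ and on all lottery draws, past and future. With probability at least $1/2$, either some node is inactive at some time in $[t,t+R]$, or $X_{t+R}$ is stable.
\end{lemma}

We first deduce the main results from this lemma. We then reduce it to two statements about alternating arrays.

\subsection{Conditional proof of Theorem \ref{thm:uniform}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:uniform}}]
Take $k=1$ and $\alpha=\beta=1/4$. By Lemma \ref{lem:localglobal}, with probability at least $1/2$, either $X_{R}$ is stable or there is a first time $t\le R$ at which some node $r$ is inactive. In the latter case put $b:=t+11F$, define $b_{v}$ as in Lemma \ref{lem:growth}, and let $t_{v}:=b_{v}-11F\ge t$. Given the trajectory up to time $t$, the following event has probability at least $4^{-11Fn}$: every $v$ draws $\dalarm$ at all times in $[t_{v},t_{v}+6F)$, and condition (b) of Lemma \ref{lem:growth} holds.

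We claim that on this event every $v$ is inactive throughout $[t_{v}+3F,t_{v}+6F]$, which is condition (a). As $v$ cannot be born in $(t_{v},t_{v}+6F]$, it suffices to find one time in $[t_{v},t_{v}+3F]$ at which $v$ is inactive. For $r$, this time is $t$. For $v\ne r$, take a neighbor $u$ with $t_{u}=t_{v}-2F$. By induction on $d(r,v)$, the node $u$ is inactive throughout $[t_{v}+F,t_{v}+4F]$. So it is idle at some time in $[t_{v}+F,t_{v}+2F]$, and it begins an alarm at the next step. Lemma \ref{lem:speed} (i) now gives the claim.

By Lemma \ref{lem:growth}, the configuration at time $R+11F+2Fn$ is stable with probability at least $\frac12\cdot 4^{-11Fn}$. The theorem follows from \eqref{eq:restart}.
\end{proof}

\subsection{Conditional proofs of Theorem \ref{thm:fast} and Corollary \ref{cor:tradeoff}}

\begin{prop}\label{prop:general}
For all parameters $\alpha,\beta,k$ and every graph $G$,
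\[
\tau_{G}\le C\left(n+\frac{k\ln (2n)}{\alpha}+\frac{k}{n\beta}\right)
\exp\left(Cn\alpha+Cn\beta\Big(n+\frac{\ln (2n)}{\alpha}\Big)\right).
\]
\end{prop}

\begin{proof}
Let $m:=\lceil \ln(2n)/\alpha\rceil$ and $J:=\lceil 1/(n\beta)\rceil$, and put
\begin{align*}
t_{0}&=k+3F, & t_{1}&=t_{0}+6Fn, & t_{2}&=t_{1}+R, & t_{3}&=t_{2}+F+km,\\
t_{4}&=t_{3}+Fn, & t_{5}&=t_{4}+8F, & t_{6}&=t_{5}+kJ, & t_{7}&=t_{6}+2Fn.
\end{align*}
Consider the following conditions on the lotteries.
\begin{description}
\item[(E1)] There is exactly one draw $\dlead$ in $[t_{0},t_{7})$, and it occurs in $[t_{5},t_{6})$. Say that it is made by $r$ at time $b-1$, and define $b_{v}$ as in Lemma \ref{lem:growth}.
\item[(E2)] Every node draws $\dalarm$ at some time in $[t_{2}+F,t_{3})$.
\item[(E3)] No node $v$ draws $\dalarm$ in $[b_{v}-5F,b_{v})$.
\end{description}
Each node makes $J$ random draws in $[t_{5},t_{6})$ and at most $m+Cn$ others in $[t_{0},t_{7})$. Since $1\le nJ\beta\le 1+n\beta$, we get
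\[
\PP(\mathrm{E1})\ge nJ\beta\,(1-\beta)^{n(J+m+Cn)}\ge \exp\big(-2-2n\beta(1+m+Cn)\big).
\]
Given where $\dlead$ is drawn, the other random draws are independent and equal $\dalarm$ with probability $\alpha/(1-\beta)$, which lies between $\alpha$ and $\min\{2\alpha,1/2\}$. Conditions (E2) and (E3) concern disjoint sets of draws. Their conditional probabilities are at least $1-ne^{-\alpha m}\ge 1/2$ and $e^{-20Fn\alpha}$, respectively.

By \eqref{eq:restart} and Lemma \ref{lem:localglobal} at time $t_{1}$, it now suffices to prove the following: if (E1)--(E3) hold and some node is inactive at some time in $[t_{1},t_{2}]$, then $X_{t_{7}}$ is stable.

By Lemma \ref{lem:births}, no node is born in $(t_{1},b)$. So the set $U$ of nodes that are inactive at time $t_{2}$ is nonempty. When a node of $U$ makes the draw in (E2), it is either idle or in an alarm that began after time $t_{2}$. Either way, it begins an alarm in $(t_{2},t_{3}]$. By Lemma \ref{lem:speed} (i) and induction on $j$, every node at distance $j$ from $U$ begins an alarm in $(t_{2},t_{3}+Fj]$. Hence all nodes are inactive throughout $[t_{4},b)$.

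Every birth in $[b,t_{7}]$, other than that of $r$ at time $b$, is the birth of a follower. By Lemma \ref{lem:speed} (ii), it comes $2F$ steps after the birth of a neighbor, and that birth again lies in $[b,t_{7}]$. Tracing back, we must arrive at the birth of $r$ at time $b$. So no node $v$ is born in $[b,b_{v})$. Thus $v$ is inactive throughout $[t_{4},b_{v})$, which gives condition (a) of Lemma \ref{lem:growth}. Condition (b) follows from (E1) and (E3). As $b+2Fn\le t_{7}$, the configuration $X_{t_{7}}$ is stable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fast}}]
Apply Proposition \ref{prop:general} with $k=1$, $\alpha=1/(4N)$ and $\beta=1/(4N^{2}\lceil\log_{2}N\rceil)$. The bound is finite for every $n$. For $n\le N$ the exponent is $O(1)$ and the first factor is $O(N^{2}\log N/n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:tradeoff}}]
For the upper bound, let $\theta:=\max\{2p,1/N\}\le 1/2$ and $j:=\lceil \log N/\log(1/\theta)\rceil$. Then $N^{-2}\le\theta^{j}\le N^{-1}$ and $j\le 1+2\log N/\log(1/p)$. The lottery works in blocks of $k:=3j$ steps and makes one trial with success probability $\theta$ at each step. At the end of a block it draws $\dlead$ if all trials of the block succeeded, and $\dalarm$ if the first $j$ succeeded but not all did. This takes a counter modulo $k$ and two bits, so the protocol has $O(j)$ states. Its precision is at least $\theta/2\ge p$. We have $\beta=\theta^{3j}$ and $\frac34\theta^{j}\le\alpha=\theta^{j}-\beta$. For $n\le N$, the exponent in Proposition \ref{prop:general} is therefore $O(1)$, and $\tau_{G}=O(N^{6}\log N)$.

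For the lower bound we may assume that $N$ is large in terms of $K$, since $s\ge 1$. Note that $p^{s-1}/s\ge p^{2s}$. Theorem \ref{thm:lower} with $n=N$ gives $(N-2)p^{2s}\le\ln(16N(N^{K}+1))$. Hence $p^{2s}\le N^{-1/2}$, that is, $s\ge \log N/(4\log(1/p))$.
\end{proof}

\subsection{Conditional proof of Lemma \ref{lem:localglobal}}

The first of the next two lemmas determines the letters along a chain of nodes that starts at a leader. The second says that a chain of followers cannot close up.

\begin{lemma}[A leader enforces the canonical array]\label{lem:rigid}
Let $c$ be an alternating array on $[0,W]\times[1,H]$, where $H\ge 3W$, and suppose that all entries in column $0$ are $+$. Then there is an integer $\eta$ such that $c(x,y)=c^{*}(x,y+\eta)$ whenever $0\le x\le W$ and $x<y\le H$.
\end{lemma}

\begin{lemma}[No closed chains]\label{lem:nocycle}
For $\ell\ge 1$, no alternating array on the band $\{0\le y+2x\le 300\ell\}$ is invariant under translation by $(\ell,-2\ell)$.
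\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:localglobal}}]
All probabilities below are conditional as in the statement. Let $\mathcal{E}$ be the event that all nodes are active throughout $[t,t+R]$. We may assume that $\PP(\mathcal{E})>1/2$, and we show that $X_{t+R}$ is then stable on $\mathcal{E}$.

\smallskip
\textit{Step 1: Common frames.} Suppose that two adjacent nodes have different positions. Then one of them is ahead of the other by some $\delta\in[1,F/2]$ modulo $F$. When the lagging node beeps at position $1$, the other is at position $1+\delta$, which is in its guard. This is impossible on $\mathcal{E}$, so all positions agree. Number the frames that begin after time $t$ by $0,1,2,\dots$, and put $L:=300n+3$. On $\mathcal{E}$, all tests succeed in frames $0,\dots,L$. In each of these frames, a node receives exactly those messages of its neighbors that differ from its own.

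Call $u$ a \textit{parent} of $v$ if they are adjacent and the label of $u$ is that of $v$ plus $2$. Labels advance together, so this relation is determined by $X_{t}$. By (T2) every follower $v$ has a parent. Choose one, $v^{-}$, as a function of $X_{t}$. On $\mathcal{E}$, in each of the frames $0,\dots,L$, all parents of a follower have the same message by (T2), leaders have no parents, and adjacent nodes with equal labels have the same message by (T1).

\smallskip
\textit{Step 2: Every chain of parents ends at a leader.} Let $(v_{x})$ be a sequence of nodes with $v_{x-1}=v_{x}^{-}$, which is either bi-infinite or starts at a leader $v_{0}$. Let $c(x,y)$ be the letter of $v_{x}$ in frame $y+2x$. On $\mathcal{E}$, this array is alternating where $3\le y+2x\le L$. Indeed, a letter from $A_{i}$ is recorded in the $i$th entry of its tile, and this is also true for the leader's letter. By \eqref{eq:transport}, this entry is passed on unchanged in direction $e_{i}$ until the next letter from $A_{i}$, which differs from it by (T3).

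A cycle of the map $v\mapsto v^{-}$, of length $\ell\le n$, would give a bi-infinite sequence with $v_{x+\ell}=v_{x}$. Its array would be invariant under $(\ell,-2\ell)$, contrary to Lemma \ref{lem:nocycle}. So iterating the map from any node $v$ leads to a leader $r(v)$, after some number $h(v)<n$ of steps. We call $h(v)$ the \textit{depth} of $v$. Both $r(v)$ and $h(v)$ are determined by $X_{t}$.

\smallskip
\textit{Step 3: The leader is unique.} For a leader $r$ and $f\ge 0$, let $\xi(r,f)$ be the coin that $r$ tosses in the step leading into frame $f$. These are independent fair bits. On $\mathcal{E}$, the bit of $v$ in frame $f\in[h(v),L]$ is $\xi(r(v),f-h(v))$.

Take an edge $uv$. Either its ends have equal labels, and we put $\delta=0$, or one end, say $u$, is a parent of the other, and we put $\delta=1$. By Step 1, on $\mathcal{E}$ the bit of $v$ in frame $n$ equals the bit of $u$ in frame $n-\delta$. That is,
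\[
\xi\big(r(v),\,n-h(v)\big)=\xi\big(r(u),\,n-\delta-h(u)\big)\qquad\text{on }\mathcal{E}.
\]
Since $\PP(\mathcal{E})>1/2$, the two sides must be the same coin. Hence $r(u)=r(v)$ and $h(v)=h(u)+\delta$. As $G$ is connected, there is exactly one leader. Moreover, adjacent nodes with equal labels have equal depths, and so do any two parents of one node.

\smallskip
\textit{Step 4: No test ever fails.} We work on $\mathcal{E}$. Put $q:=3\cdot 2^{\lceil\log_{2}n\rceil}\le 6n$, which is a period of the columns $0,\dots,n-1$ of $c^{*}$. Let $v$ be a follower of depth $W$, and form the array $c$ of the chain $v_{0},\dots,v_{W}=v$. It is alternating on $[0,W]\times[3,L-2n]$. By Lemma \ref{lem:rigid}, it agrees with a vertical shift of $c^{*}$ on $[0,W]\times[W+3,L-2n]$.

The tile at $(W,y)$ records the last relevant letter in each of the four directions. If $6n\le y+2W\le 14n$, then the rectangle $[0,W]\times[y-W,y+W]$ lies in the region of agreement. It contains these four letters, because column $0$ is all $+$, and column $W$ has an entry other than $+$ in any $W$ consecutive rows. So $v$ has the same current tile in frames $f$ and $f+q$ for $6n\le f\le 8n$. The same is clear for the leader.

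Let $Y_{f}$ be the configuration at the start of frame $f$, with bits and lotteries erased. Since $3$ divides $q$ and all ages have reached $2$, we have shown that $Y_{8n}=Y_{8n+q}$. From frame $n$ on, and as long as no alarm has begun, nodes of equal depth have equal bits. By Step 3, tests (T1) and (T2) only compare messages of nodes of equal depth. Hence the outcome of the tests in frame $f$, and $Y_{f+1}$ if they succeed, depend only on $Y_{f}$. The tests succeed in frames $8n,\dots,8n+q-1$. By induction, $Y_{f}$ is periodic from frame $8n$ on and the tests succeed forever, whatever the later coins. Nobody beeps in the common guard. Thus $X_{t+R}$ is stable.
\end{proof}

\section{Proof of Lemma \ref{lem:rigid}}\label{sec:rigid}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:rigid}}]
We add one column at a time. Any $\eta$ works for column $0$. Let $1\le x\le W$, suppose that $\eta$ works for all earlier columns, and let $c'$ be the corresponding shift of $c^{*}$.

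Fix $y\in(x,H]$. The arrays $c$ and $c'$ agree at the points $(i,y)$ and $(i,y-x+i)$ for $0\le i<x$. Let $z_{1}$ be the last letter from $A_{1}$ on the first of these two segments, and $z_{3}$ the last letter from $A_{3}$ on the second. They exist because both segments begin with $+$. As $c$ and $c'$ are alternating, both $c(x,y)$ and $c'(x,y)$ differ from $z_{1}$ and $z_{3}$. If $z_{1}\ne z_{3}$, this forces $c(x,y)=c'(x,y)$. If $z_{1}=z_{3}$, then this common letter is $+$, and both entries lie in $\{0,-\}$.

So on $\{x\}\times(x,H]$ the two arrays have $+$ in the same places. Their remaining entries alternate. Hence these either all agree, in which case we are done, or are all interchanged by $0\leftrightarrow -$. Assume the latter, and let $j:=\lfloor\log_{2}x\rfloor$.

If $x=2^{j}$, replace $\eta$ by $\eta+2^{j}$. This leaves the earlier columns of $c'$ unchanged, and interchanges $0$ and $-$ in column $x$, as required.

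If $x>2^{j}$, choose $y\in(x,H]$ with $\nu(y+\eta)=j$. This is possible since $H-x\ge 2W\ge 2^{j+1}$. In row $y$, the array $c'$ has $0$ in column $2^{j}$ and $-$ in the columns $2^{j}+1,\dots,x$. Hence $z_{1}=0$, and also $c(x,y)=0$ by the interchange. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:nocycle}}\label{sec:nocycle}

Alternation is preserved by translations, by the reflections in the two axes, and by \textit{transposition}, which exchanges the two coordinates and also exchanges $+$ and $-$. A \textit{run} is a vertical segment of consecutive entries $+$, or a horizontal segment of consecutive entries $-$. We show that a large alternating array either contains a long run or contains an alternating array at twice the scale. By recursion, it always contains a long run. Such a run plays the role of column $0$ in Lemma \ref{lem:rigid}.

\begin{prop}[Self-similarity forces long runs]\label{prop:runs}
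For $m\ge1$, every alternating array on a square with $16m$ points per side contains a run of length $m$.
\end{prop}

\begin{proof}
Let $L_{i}:=8\cdot 2^{i}-6$, so that $L_{i+1}=2L_{i}+6$. We show by induction that a square of side $L_{i}$ contains a run of length $2^{i}$. Taking $m\le 2^{i}<2m$ then gives the assertion.

Alternation forbids the following adjacent pairs: $00$ and $++$ horizontally, $00$ and $--$ vertically, and $++$ and $--$ along either diagonal. In particular a $2\times 2$ square has a nonzero entry, which settles $i=0$. We record three further consequences.
\begin{description}
\item[(1)] \textit{Every $2\times 2$ block contains a zero.} Otherwise its lower row is $(a,a')$ and its upper row is $(-a',-a)$, for signs $a,a'$. If $a=a'$, then one row is $++$. If $a=-a'$, then one column is $--$.
\item[(2)] \textit{A zero off the boundary is of one of two kinds.} Its four neighbors are nonzero, and their signs alternate around it. We call the zero \textit{regular} if its horizontal neighbors are $+$ and its vertical neighbors are $-$, and \textit{irregular} in the opposite case. Both kinds are preserved by reflections and transposition.
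\item[(3)] \textit{The four diagonal neighbors of an irregular zero are zeros, and those off the boundary are regular.} Indeed, each has a horizontal neighbor $+$ and a vertical neighbor $-$.
\end{description}

Now let $c$ be alternating on a square $S$ of side $L_{i+1}$. Let $S'$ be the square of side $2L_{i}\ge 4$ obtained by removing the three outer layers of $S$. By (1) applied to the central block and by (3), $S'$ contains a regular zero.

Let $(x,y)\in S'$ be any regular zero. Then $c(x+1,y)=+$, so $(x+2,y)$ is either a regular zero or has the entry $-$. Call the second case a \textit{fault}, and suppose that it occurs. Neither of the points $(x+1,y\pm 1)$ is a zero, since such a zero would be irregular and would force $c(x+2,y)=0$ by (3). So by (1), both points $(x+2,y\pm 1)$ are zeros, and they are regular. Also $c(x,y\pm1)=-$. Thus rows $y\pm 1$ show the mirror image, in column $x+1$, of the situation in row $y$. This argument uses only the window $[x-1,x+3]\times[y-2,y+2]$, so it can be repeated through all rows of $S'$. Hence column $x+1$ contains a run of length $2L_{i}\ge 2^{i+1}$. By symmetry, a fault in any of the other three directions also yields such a run.

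We may therefore assume that no regular zero of $S'$ has a fault. Then regular zeros spread in steps of two, horizontally and vertically, throughout $S'$. After a translation, the entries in $S'$ are
\[
0\ \text{ at (odd, odd)},\qquad +\ \text{ at (even, odd)},\qquad -\ \text{ at (odd, even)}.
\]
The points of $S'$ with two even coordinates give an array $\tilde c(x,y):=c(2x,2y)$ on a square of side $L_{i}$. On a line of direction $e_{j}$ through such points, the omitted entries all lie outside $A_{j}$. So $\tilde c$ is alternating, and by induction it has a run of length $2^{i}$. The omitted entries are $+$ in even columns and $-$ in even rows, and $S'$ has even side. Hence this run extends to a run of $c$ of length $2^{i+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:nocycle}}]
Suppose that $c$ is such an array. The band contains $[0,98\ell]^{2}$. By Proposition \ref{prop:runs}, there is a run of length $6\ell$ in $[0,96\ell)^{2}$.

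Suppose first that the run is vertical, say $\{x_{0}\}\times(y_{0},y_{0}+6\ell]$. Apply Lemma \ref{lem:rigid} with $W=\ell$ and $H=6\ell$. It shows that column $x_{0}+\ell$ has an entry other than $+$ in the rows $(y_{0}+\ell,y_{0}+2\ell]$. But by invariance under $(\ell,-2\ell)$, this column is $+$ in all the rows $(y_{0}-2\ell,y_{0}+4\ell]$, a contradiction.

Suppose next that the run is horizontal, say $(x_{0},x_{0}+6\ell]\times\{y_{0}\}$. Apply the transpose of Lemma \ref{lem:rigid} with $W=2\ell$ and $H=6\ell$. It shows that row $y_{0}+2\ell$ has an entry other than $-$ in the columns $(x_{0}+2\ell,x_{0}+4\ell]$. But by invariance under $(-\ell,2\ell)$, this row is $-$ in all the columns $(x_{0}-\ell,x_{0}+5\ell]$, again a contradiction.
\end{proof}

\end{document}
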